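\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\sC}{\mathsf C}
\newcommand{\ri}{\mathrm i}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Real}{Re}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{hypothesis}{\sc Hypothesis}
\newcommand{\pf}{\noindent P~r~o~o~f~.~~}
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\title{\normalsize\bf OPERATOR ROOTS OF THE CONTINUED TRANSFER FUNCTION\\
WITHOUT A SEPARATION CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}
Mennicken and Motovilov constructed operator roots of the continued
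transfer function $A_1-z+V(z)$ of a $2\times2$ operator matrix when the
coupling is small compared with the distance from the spectrum of $A_1$
to the integration contour. We replace their condition by the one-sided
inequality $\Img V(\mu)/\Img\mu\le q<1$ on the contour. A root then exists
for every self-adjoint $A_1$, even if its spectrum covers the thresholds,
and it reproduces all eigenvalues and resonances of the continued
function. The bound $1$ is exact for each coupling and each contour. We
also prove a local version, which for a straight contour raises the
constant in their condition from $1/4$ to $1/3$.
\end{quote}

\section{Introduction}

Let $A_0$ and $A_1$ be self-adjoint operators in separable Hilbert spaces
$\cH_0$ and $\cH_1$, and let $B:\cH_1\to\cH_0$ be bounded. We study the
self-adjoint matrix
$$
\bH=\begin{pmatrix}A_0&B\\ B^*&A_1\end{pmatrix}
$$
through its {\em transfer function}
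$$
M(z)=A_1-z+V(z),\qquad
V(z)=B^*(z-A_0)^{-1}B=\int_\R\frac{K(d\mu)}{z-\mu}.
$$
Here $K(\cdot)=B^*E_0(\cdot)B$, and $E_0$ is the spectral measure of $A_0$.

Suppose that on some open intervals $\Delta_1,\dots,\Delta_m$ (the
{\em bands}) the measure $K$ has a density $K'$ which can be continued
analytically. The finite ends of the bands are called {\em thresholds}.
Bending $\Delta_k$ upwards ($l_k=1$) or downwards ($l_k=-1$) with its ends
fixed, one gets a contour $\Gamma_l$, $l=(l_1,\dots,l_m)$, and a
continuation of $M$ to unphysical sheets,
\begin{equation}\label{Ml}
M_l(z)=A_1-z+V_l(z),\qquad
V_l(z)=\int_{\sigma'\cup\Gamma_l}\frac{K(d\mu)}{z-\mu}.
\end{equation}
In this formula $\sigma'$ is the spectrum of $A_0$ outside the bands, and
$K(d\mu)=K'(\mu)d\mu$ on $\Gamma_l$. The non-real eigenvalues of $M_l$ are
the resonances.

{\sc R.\,Mennicken} and {\sc A.\,K.\,Motovilov}~\cite{MM1,MM2} realized
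resonances as eigenvalues of a solution of the {\em basic equation}
\begin{equation}\label{basic}
H=A_1+\int_{\sigma'\cup\Gamma_l}K(d\mu)(H-\mu)^{-1}.
\end{equation}
Let $\cV$ be the norm variation of $K$ on $\sigma'\cup\Gamma_l$. They proved
that (\ref{basic}) is solvable if
\begin{equation}\label{MM}
\cV<\tfrac14d_0^2,\qquad d_0=\dist\{\sigma(A_1),\sigma'\cup\Gamma_l\}.
\end{equation}
Their solution is unique in a certain ball about $A_1$, and
$M_l(z)=W(z)(H-z)$ with $W(z)$ invertible within the distance $d_0/2$ from
$\sigma(A_1)$ (Theorems~1 and~3 of~\cite{MM1}). Unbounded and
non-self-adjoint couplings were later treated by {\sc V.\,Hardt},
{\sc R.\,Mennicken} and {\sc A.\,K.\,Motovilov}~\cite{HMM1,HMM2} and by
{\sc S.\,Albeverio} and {\sc A.\,K.\,Motovilov}~\cite{AM1,AM2}; for a recent
application see~\cite{GM}. These existence results rest on the contraction
principle. They need a small integral of the norm of the coupling over the
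whole contour and a positive distance $d_0$. In particular, they say
nothing when $\sigma(A_1)$ contains a threshold.

Here we work instead with the inequality
\begin{equation}\label{Q}
\frac{\Img V_l(\mu)}{\Img\mu}\le q,\qquad 0\le q<1,
\end{equation}
in which $A_1$ does not occur. Our main result, Theorem~\ref{global},
concerns a measure $K$ carried by the bands. It says that if (\ref{Q})
holds on $\Gamma_l$, then (\ref{basic}) is solvable for {\em every}
self-adjoint $A_1$ and all $2^m$ indices $l$, and that $W(z)$ is invertible
on the {\em whole} plane cut along the contour. Thus no resonance of $M_l$
is missed by $H$. A sufficient condition for (\ref{Q}) is
\begin{equation}\label{twopi}
2\pi\|K'(\mu)\|\le q\,|\Img\mu|,\qquad\mu\in\Gamma_l.
\end{equation}
In neither (\ref{Q}) nor (\ref{twopi}) can the bound $1$ for $q$ be
increased. An arbitrary part of $K$ outside the bands can be admitted by
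enlarging the space in which $H$ acts.

Theorem~\ref{local} is a local counterpart in the original setting
of~\cite{MM1}, with no restriction on the size of $\cV$. It contains the
solvability and factorization statements quoted above, except for contours
that come closer than $d_0$ to a gap of $\sigma(A_1)$ shorter than $2d_0$.
For a straight contour it allows $\cV<d_0^2/3$.

Inequality (\ref{Q}) is a complex analogue of the monotonicity condition of
{\sc A.\,I.\,Virozub} and {\sc V.\,I.\,Matsaev}~\cite{VM}. It is also close
to the numerical range condition of {\sc A.\,S.\,Markus} and
{\sc V.\,I.\,Matsaev}~\cite{MaM,Markus}. Their theorem deals with bounded
operator functions in a Jordan domain whose boundary is separated from the
numerical range. It gives the factorization in Theorem~\ref{local} when the
set $S$ there is one bounded interval. The reduction of factorization to a
singular integral equation is classical~\cite{CG,Markus}, and so is the
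combination of a positivity argument with an index count (see,
e.\,g.,~\cite{Zhou}). The main new step is Lemma~\ref{apriori}, an estimate
which is uniform in $A_1$ and survives when the spectrum reaches the ends
of the contour.

Sect.~\ref{SCont} fixes the assumptions. In Sect.~\ref{SBasic} the basic
equation is reduced to a linear problem. The two factorization theorems
are proved in Sects.~\ref{SGlobal} and~\ref{SLocal}, and sharpness is
discussed in Sect.~\ref{SSharp}.

\section{Continuation of the transfer function}\label{SCont}

Inner products are linear in the first argument, and $c$ denotes various
positive constants. For non-real $z$ the operator $M(z)^{-1}$ is the
compression of $(\bH-z)^{-1}$ to $\cH_1$, and
\begin{equation}\label{phys}
\frac{\Img V(z)}{\Img z}=-B^*|A_0-z|^{-2}B\le0.
\end{equation}

A {\em lens} over an interval $(\alpha,\beta)$ is the domain between a
simple arc in $\C^-$ going from $\alpha$ to $\beta$ and the mirror image of
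this arc. We require the arc to be $C^2$-smooth up to its finite ends and
not tangent to $\R$ there. Near an infinite end it must be a horizontal
ray. The ends are not counted as points of the arc. The following
assumption is used in Sects.~\ref{SGlobal} and~\ref{SSharp}.

\begin{hypothesis}\label{hyp}
The measure $K$ is carried by the bands. Its density $K'$ extends
holomorphically to lenses $G_k$ over $\Delta_k$ with disjoint closures. It
is bounded and norm continuous on $\overline{G_k}$, and
$\|K'\|\in L^2(\partial G_k)$. Near each threshold $\tau$,
\begin{equation}\label{holder}
\|K'(z)\|\le c|z-\tau|^\gamma\quad\mbox{with}\quad\gamma>1/2.
\end{equation}
\end{hypothesis}

We shall see in Sect.~\ref{SSharp} that on the real axis (\ref{holder}) is
forced by (\ref{Q}). Let $\Gamma_l$ consist of the upper or lower arcs of
the lenses $G_k$, according to the signs $l_k$. Since
$K'(\bar z)=K'(z)^*$, the finite number
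$$
\varkappa=\Bigl(\int_{\Gamma_l}
\frac{\|K'(\mu)\|^2}{|\Img\mu|^2}\,|d\mu|\Bigr)^{1/2}
$$
does not depend on $l$. As in Lemma~1 of~\cite{MM1}, the residue theorem
gives $V_l=V+2\pi\ri l_kK'$ between $\Delta_k$ and $\Gamma_l$, and $V_l=V$
outside these regions.

By Cauchy's estimates $K'$, extended by zero, is uniformly H\"older
continuous on $\R$. Also $K(\R)=B^*B$. Hence $V_l$ is bounded and is
continuous up to either bank of $\Gamma_l$ and at the thresholds. On the
bank outside the lens, (\ref{Q}) follows from (\ref{phys}). On the inner
bank it reads
\begin{equation}\label{Qexp}
2\pi\Real K'(\mu)\le|\Img\mu|\,\bigl(q+B^*|A_0-\mu|^{-2}B\bigr).
\end{equation}
This inequality is unchanged by $\mu\mapsto\bar\mu$, so it is the same for
all $l$. Clearly it follows from (\ref{twopi}).

All contours $\Lambda$ below are locally finite unions of oriented smooth
curves. They lie in a horizontal strip, and their length in a disc is at
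most a constant times its radius. For $g\in L^2=L^2(\Lambda;\cH_1)$ put
$$
(\sC g)(z)=\frac1{2\pi\ri}\int_\Lambda\frac{g(\mu)\,d\mu}{\mu-z},
\qquad\mbox{so that}\qquad
\|(\sC g)(z)\|\le\frac{c\|g\|}{\dist\{z,\Lambda\}^{1/2}}.
$$
We use three standard facts. Their vector versions follow by passing to
coordinates.

\medskip\noindent(C1) The non-tangential limits $\sC_\pm g$ from the left
and right of $\Lambda$ exist almost everywhere, and $\sC_+g-\sC_-g=g$. These
limits, and the restrictions of $\sC g$ to other such contours, have
$L^2$-norms at most $c\|g\|$ (see~\cite{David}).

\medskip\noindent(C2) A product of two Cauchy integrals with $L^2$ densities
is the Cauchy integral of its own jump. This follows from the
$L^2$-convergence of truncated singular integrals and the identity
$$
\frac1{(\mu-z)(\nu-z)}=\frac1{\nu-\mu}
\Bigl(\frac1{\mu-z}-\frac1{\nu-z}\Bigr).
$$

\noindent(C3) Let $D$ be a lens, or a bounded Jordan domain with a
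piecewise $C^2$ boundary and angles in $(0,2\pi)$, and let $\psi$ map the
unit disc conformally onto $D$. Near the preimage $w_0$ of a corner of
opening $\omega$ one has $|\psi'(w)|\asymp|w-w_0|^{\omega/\pi-1}$, and
$|\psi'|\asymp1$ away from the corners \cite[Ch.~3]{Pom}. By reflection, the
same holds with $\omega=0$ at an infinite end of a lens. Thus
$1/\sqrt{\psi'}\in H^2$. If $D\cap\Lambda=\emptyset$, then $\sC g$ is in the
Smirnov class $E^2(D)$, i.\,e., $(\sC g\circ\psi)\sqrt{\psi'}\in H^2$
\cite[Ch.~10]{Duren}. Hence $\sC g\circ\psi\in H^1$. So the Poisson and
Schwarz formulas in $D$ apply to $\sC g$ and to its products with bounded
holomorphic functions.

\section{The basic equation and a linear problem}\label{SBasic}

Both factorization theorems will be derived from one lemma. Let $\rho$ be a
positive bounded continuous function on a contour $\Lambda$, and let $J$ be a
continuous operator function with $\|J\|/\rho\in L^2(\Lambda)$. Put
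$V_\Lambda=\sC J$ and $M_\Lambda(z)=A_1-z+V_\Lambda(z)$. We assume that

\begin{itemize}
\item[(a)] $V_\Lambda$ is bounded and continuous up to either bank of
$\Lambda$, and the boundary values $M_\pm(\mu)=A_1-\mu+V_\pm(\mu)$,
$\mu\in\Lambda$, are boundedly invertible;
\item[(b)] at each point of $\Lambda$ at least one bank belongs to an
{\em outer} component of $\C\setminus\overline\Lambda$, that is, to a
component on which $|\Img z|$ is unbounded.
\end{itemize}
The {\em reflected function} $M_\Lambda(\bar z)^*$ is of the same type, with
the mirror image of $\Lambda$ as its contour. The basic equation for
$M_\Lambda$ is
\begin{equation}\label{basicL}
H=A_1-\frac1{2\pi\ri}\int_\Lambda J(\mu)(H-\mu)^{-1}d\mu .
\end{equation}
By a {\em solution} we mean an operator $H=A_1+X$, with $X$ bounded and
$\sigma(H)\cap\Lambda=\emptyset$, such that for each $x$ the function
$J(\mu)(H-\mu)^{-1}x$ is in $L^1$ and has the integral $-2\pi\ri Xx$. A
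solution is {\em regular} if these functions are also in $L^2$.

Consider the following linear problem. Given $e\in L^2$, find $g\in L^2$ and
$\xi\in\cH_1$ such that $\sC g$ takes values in $\cD(A_1)$ and
\begin{equation}\label{P}
M_\Lambda(z)(\sC g)(z)=\xi+\sC(\rho e)(z),\qquad z\notin\overline\Lambda.
\end{equation}
As $A_1$ is closed, (\ref{P}) passes to the boundary values. We call the
problem {\em well posed with constant $c_0$} if it is solvable for every $e$
and every solution satisfies $\|g\|+\|\xi\|\le c_0\|e\|$.

Note that a function $g\in L^1\cap L^2$ with values in $\cD(A_1)$ and with
\begin{equation}\label{jump}
M_-g+J\sC_+g=\rho e
\end{equation}
solves (\ref{P}) for $\xi=(2\pi\ri)^{-1}\int_\Lambda g\,d\mu$. Indeed,
$(A_1-\mu)g\in L^2$ and $(A_1-z)\sC g=\xi+\sC[(A_1-\mu)g]$, while
$V_\Lambda\sC g=\sC[V_-g+J\sC_+g]$ by (C2).

\begin{lemma}\label{reduction}
Let problem {\rm(\ref{P})} be well posed with constant $c_0$ for $M_\Lambda$
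and for the reflected function. Then {\rm(\ref{basicL})} has a solution
$H=A_1+X$ with $\|X\|\le c_0\|J/\rho\|_{L^2}$, and for
$z\notin\overline\Lambda$
\begin{equation}\label{fact}
M_\Lambda(z)=W(z)(H-z),\qquad
W(z)x=x+\sC\bigl[J(\mu)(H-\mu)^{-1}x\bigr](z).
\end{equation}
The function $W$ is holomorphic. All its values, including the boundary
values on both banks of $\Lambda$, are boundedly invertible. Every regular
solution equals $H$. If $J/\rho$ is bounded, then $H$ is regular and
$\|W(z)\|\le1+c\dist\{z,\Lambda\}^{-1/2}$.
\end{lemma}

\pf Let $\Xi:e\mapsto\xi$ be the bounded operator defined by (\ref{P}). For
$x\in\cH_1$ let $(g_x,\tilde Xx)$ be the solution with $e=-Jx/\rho$. Put
$v=\sC g_x$, $U(z)x=x+v(z)$ and $\tilde H=A_1+\tilde X$. Then
$\|\tilde X\|\le c_0\|J/\rho\|_{L^2}$ and
\begin{equation}\label{Mv}
M_\Lambda(z)v(z)=\tilde Xx-V_\Lambda(z)x .
\end{equation}
Hence $M_\Lambda(z)U(z)=\tilde H-z$, with equality of domains. Subtracting
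the identities (\ref{Mv}) at two points $\zeta$ and $z$ gives
$$
M_\Lambda(\zeta)\,\frac{v(\zeta)-v(z)}{\zeta-z}
=v(z)-\frac{V_\Lambda(\zeta)-V_\Lambda(z)}{\zeta-z}\,U(z)x.
$$
For fixed $z$ this says that the pair $g_x/(\mu-z)$, $v(z)$ solves
(\ref{P}) with $e=-JU(z)x/(\rho\,(\mu-z))$. Therefore
\begin{equation}\label{left}
\tilde W(z)U(z)=I,\qquad\mbox{where}\qquad
\tilde W(z)y=y+\Xi\Bigl[\frac{Jy}{\rho\,(\mu-z)}\Bigr].
\end{equation}
For large $|\Img z|$ we have $\|U(z)-I\|<1$. By holomorphy,
$U\tilde W=I$ on the outer components.

Let $z$ approach $\mu\in\Lambda$ along the normal, from an outer component.
Since $J/\rho$ is bounded near $\mu$, (a) and (\ref{left}) yield
$$
\|(\tilde H-z)^{-1}\|=\|\tilde W(z)M_\Lambda(z)^{-1}\|=O(|z-\mu|^{-1/2}).
$$
If $\mu$ were in $\sigma(\tilde H)$, this norm would be at least
$|z-\mu|^{-1}$. So $\sigma(\tilde H)\cap\Lambda=\emptyset$. Consequently, near
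$\Lambda$ and on both sides of it, $U(z)$ maps $\cD(A_1)$ onto itself. Being
left invertible with dense range, it is invertible there. Thus
$\tilde W=U^{-1}$ on every component, and
$M_\Lambda(z)=(\tilde H-z)\tilde W(z)$.

Now perform this construction for the reflected function, keeping the
letters $\Xi,U,\tilde H,\tilde W$. Put $H=\tilde H^*=A_1+X$ and
$W(z)=\tilde W(\bar z)^*$. Taking adjoints, we get
$M_\Lambda(z)=W(z)(H-z)$. By (\ref{left}), $W(z)x-x$ is a Cauchy integral
over $\Lambda$ whose density has the norm at most
$2\pi\|J(\mu)\|\,\|(\Xi^*x)(\bar\mu)\|/\rho(\mu)$. This density is in $L^1$
and locally in $L^2$. Its $L^2$-norm is at most $c\|x\|$ if $J/\rho$ is
bounded. On the resolvent set of $H$,
\begin{equation}\label{Wres}
W(z)=M_\Lambda(z)(H-z)^{-1}=I+(V_\Lambda(z)-X)(H-z)^{-1}.
\end{equation}
Hence the boundary values of $W$ are invertible, and the density in
question is the jump $J(\mu)(H-\mu)^{-1}x$. This proves (\ref{fact}). As
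$z\to\ri\infty$, (\ref{Wres}) gives $z(W(z)-I)x\to Xx$. Computing the same
limit from (\ref{fact}), we obtain (\ref{basicL}).

Finally, let $Y$ be a regular solution, and define $W_Y$ as in
(\ref{fact}) with $Y$ in place of $H$. As in Theorem~3 of~\cite{MM1}, the
identity $(Y-\mu)^{-1}(Y-z)=I+(\mu-z)(Y-\mu)^{-1}$ gives
$M_\Lambda(z)=W_Y(z)(Y-z)$. So $W^{-1}W_Y=I+(H-Y)(Y-z)^{-1}$ near $\Lambda$,
and this function has no jump. By (C2),
$$
\lal W(z)^{-1}W_Y(z)x,y\ral=\lal W_Y(z)x,U(\bar z)y\ral=\lal x,y\ral .
$$
Thus $Y=H$.
\epf

\section{Factorization without a separation condition}\label{SGlobal}

In this section $\Lambda=\Gamma_l$, $J=-2\pi\ri K'$ and
$\rho(\mu)=|\Img\mu|$. Then $M_\Lambda=M_l$, the reflected function is
$M_{-l}$, and (\ref{basicL}) is the equation (\ref{basic}).

\begin{theorem}\label{global}
Assume Hypothesis~{\rm\ref{hyp}}, and let {\rm(\ref{Q})} hold on the inner
bank of the contour. Then the following is true for every self-adjoint
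$A_1$ and every index $l$.

{\rm(i)} The basic equation {\rm(\ref{basic})} has a solution $H=A_1+X$ with
$\|X\|\le c\varkappa/(1-q)$, where $c$ depends only on the lenses.

{\rm(ii)} For all $z\in\C\setminus\overline{\Gamma_l}$,
$$
M_l(z)=W(z)(H-z),\qquad
W(z)=I-\int_{\Gamma_l}\frac{K'(\mu)(H-\mu)^{-1}}{\mu-z}\,d\mu,
$$
the integral being strong. The operator $W(z)$ is boundedly invertible at
all these points and on both banks of $\Gamma_l$. In particular, apart from
the thresholds, $\sigma(H)$ is the entire spectrum of $M_l$.

{\rm(iii)} Every regular solution coincides with $H$. If $\gamma\ge1$, then
$H$ is regular.
\end{theorem}

By (iii), $H$ is the solution found in~\cite{MM1} whenever (\ref{MM}) also
holds. We do not claim uniqueness among non-regular solutions.

As an illustration take $K'(\mu)=(1-\mu^2)T$ on $(-1,1)$, where $T\ge0$, and
let the lens be the unit disc. On its boundary $|1-\mu^2|=2|\Img\mu|$. So
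the theorem applies to every $A_1$ if $\|T\|<1/(4\pi)$. On the same contour
(\ref{MM}) requires $\|T\|<d_0^2/16$, where $d_0\le1$ once $\sigma(A_1)$ meets
the band.

By (\ref{Q}) and (\ref{phys}),
\begin{equation}\label{diss}
\frac{\Img M_\pm(\mu)}{\Img\mu}\le-(1-q),\qquad\mu\in\Gamma_l .
\end{equation}
So condition (a) of Sect.~\ref{SBasic} holds, and (b) is evident. Hence
Theorem~\ref{global} follows from Lemma~\ref{reduction} and the next two
lemmas, in which its assumptions are in force.

\begin{lemma}\label{apriori}
Every solution of {\rm(\ref{P})} satisfies
$\|g\|+\|\xi\|\le c\|e\|/(1-q)$, where $c$ depends only on the lenses.
\end{lemma}

\pf Put $u=\sC g$ and $f=M_lu=\xi+\sC(\rho e)$. The idea is seen when $e=0$.
Then $\Real\lal u(\lambda),\xi\ral$ increases across every band and every
gap, and it vanishes at both ends of the real axis.

Draw a thin auxiliary lens over each component of
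$\R\setminus\bigcup\overline{\Delta_k}$, so that the closures of different
lenses meet only at thresholds, and at non-zero angles. Let $\Sigma$ be the
union of the arcs of all the lenses. On $\Sigma$ we take boundary values
from inside the lenses. By (C1), $u\in L^2(\Sigma)$. By (\ref{Q}) and
(\ref{phys}),
\begin{equation}\label{E}
E(\mu):=\frac{\Img\lal u(\mu),f(\mu)\ral}{\Img\mu}\ge(1-q)\|u(\mu)\|^2
\quad\mbox{on }\Sigma.
\end{equation}
On $\Sigma\setminus\Gamma_l$ we have $M_l=M$, and hence
\begin{equation}\label{Ephys}
E(\mu)=\|(\bH-\mu)^{-1}f(\mu)\|^2 .
\end{equation}
Put $f_{\pm\infty}=\xi$, and for a threshold $\tau$ put
$$
f_\tau=\xi+\frac1{2\pi\ri}\int_{\Gamma_l}\frac{\rho e\,d\mu}{\mu-\tau}.
$$
The function $\rho/(\mu-\tau)$ is bounded and square integrable on
$\Gamma_l$, and
\begin{equation}\label{ftau}
\|f_\tau-\xi\|\le c\|e\|,\qquad
f(z)-f_\tau=(z-\tau)\,\sC\Bigl[\frac{\rho e}{\mu-\tau}\Bigr](z).
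\end{equation}

{\em Step 1. The function $\varphi_\tau(z)=\lal u(z),f_\tau\ral$ has a finite
two-sided limit $\Phi(\tau)$ as $z\to\tau$ along the real axis.}

Suppose that the arc of $\Gamma_l$ ending at $\tau$ lies in $\C^-$; the other
case is symmetric. Four arcs of $\Sigma$ end at $\tau$. Choose a small Jordan
domain $N$, disjoint from $\Gamma_l$, which near $\tau$ is bounded by the two
lower arcs and contains the two upper ones, and whose boundary is
otherwise smooth. Its angle at $\tau$ is less than $2\pi$. Map $N$
conformally onto $\C^+$ by a function $\zeta$ with $\zeta(\tau)=0$. By (C3),
$|d\zeta/\zeta|\asymp|dz|/|z-\tau|$ near $\tau$, and $v=\Img\varphi_\tau$ is the
Poisson integral $P[v]$ of its boundary values.

On the four arcs, $v/\Img\mu-E$ is integrable near $\tau$ by (\ref{ftau}) and
(C1). Let $v^+$ and $v^-$ be the positive and negative parts of $v$. Since
$E\ge0$, we get in the variable $\zeta$
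$$
\int_{-1}^1v^+(t)\frac{dt}{|t|}<\infty,\qquad
\int_\ell v^-(\zeta)\frac{|d\zeta|}{|\zeta|}<\infty .
$$
Here $\ell$ is the image of an initial piece of an upper arc. It approaches
$0$ non-tangentially, so the Poisson kernel satisfies
$$
\int_\ell P(\zeta,t)\frac{|d\zeta|}{|\zeta|}
\asymp\int_0^1\frac{ds}{s^2+t^2}\asymp\frac1{|t|(1+|t|)} .
$$
Integrate the inequality $P[v^-]=P[v^+]-v\le P[v^+]+v^-$ over $\ell$ against
$|d\zeta/\zeta|$. This gives $\int_{-1}^1|v(t)|\,dt/|t|<\infty$. By the
Schwarz formula and dominated convergence, $\varphi_\tau$ has a finite
non-tangential limit at $\zeta=0$. Both real directions at $\tau$ are
non-tangential in $N$, so the claim follows. We also put
$\Phi(\pm\infty)=0$.

{\em Step 2. An estimate on $\Sigma$.}

Let $G$ be any of the lenses, lying over $(\alpha,\beta)$. Take a M\"obius
function $h$, bounded on $G$, with $h(\alpha)=0$ and $h(\beta)=1$. If both
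ends are infinite, take $h=0$. Put
$$
p(z)=f_\alpha+h(z)(f_\beta-f_\alpha),\qquad
\varphi(z)=\lal u(z),p(\bar z)\ral .
$$
Use (\ref{ftau}) near a finite end, and $f-\xi=\sC(\rho e)$ elsewhere. Then
(C1) shows that $(f(\mu)-p(\bar\mu))/\Img\mu$ has the norm at most $c\|e\|$
in $L^2(\partial G)$. Consequently,
\begin{equation}\label{err}
\int_{\partial G}\Bigl|\frac{\Img\varphi(\mu)}{\Img\mu}-E(\mu)\Bigr|\,|d\mu|
\le c\|e\|\,\|u\|_{L^2(\Sigma)} .
\end{equation}
For real $\lambda$ we have $u(\lambda)=O(|\lambda-\tau|^{-1/2})$ near a
threshold and $u(\lambda)\to0$ at infinity. So $\varphi(\lambda)$ tends to
$\Phi(\alpha)$ and $\Phi(\beta)$ at the ends of $(\alpha,\beta)$.

Let $w$ map $G$ conformally onto the strip $|\Img w|<1/2$, taking
$(\alpha,\beta)$ increasingly onto $\R$. By (C3),
$|w'(\mu)|\asymp1/|\Img\mu|$ on $\partial G$. Regard $\varphi$ as a function
of $w$. For $s>0$ the Schwarz formula for the strip gives
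$$
\Real\varphi(s)-\Real\varphi(-s)=\int_\R
\Img\bigl[\varphi(t+\tfrac\ri2)-\varphi(t-\tfrac\ri2)\bigr]\,\chi_s(t)\,dt,
$$
where $\chi_s(t)=\frac12[\tanh\pi(s-t)+\tanh\pi(s+t)]$. As $s\to\infty$, the
positive kernel $\chi_s$ increases to $1$. By (\ref{err}) and monotone
convergence,
$$
c^{-1}\int_{\partial G}E\,|d\mu|\le
\Real\Phi(\beta)-\Real\Phi(\alpha)+c\|e\|\,\|u\|_{L^2(\Sigma)} .
$$
In the sum over all the lenses the values of $\Phi$ cancel. Together with
(\ref{E}), this yields
\begin{equation}\label{energy}
\|u\|_{L^2(\Sigma)}\le\frac{c\|e\|}{1-q},\qquad
\int_\Sigma E\,|d\mu|\le\frac{c\|e\|^2}{1-q}.
\end{equation}

{\em Step 3. Estimates of $g$ and $\xi$.}

Let $u_{\rm o}$ and $f_{\rm o}$ be the boundary values on the bank of
$\Gamma_l$ outside the lenses, where $M_l=M$. Since
$\bar\mu\in\Sigma\setminus\Gamma_l$ for $\mu\in\Gamma_l$, (\ref{Ephys}) gives
$$
\|u_{\rm o}(\mu)\|\le\|(\bH-\mu)^{-1}f_{\rm o}(\mu)\|
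\le E(\bar\mu)^{1/2}+\frac{\|f_{\rm o}(\mu)-f(\bar\mu)\|}{|\Img\mu|}.
$$
As in Step~2, the last term has the $L^2$-norm at most $c\|e\|$. Since $g$ is
the jump of $u$, (\ref{energy}) gives the bound for $g$.

The set $\Sigma\setminus\Gamma_l$ contains a horizontal ray going to
$-\infty$ and one going to $+\infty$. On these rays
$\|(\bH-\mu)^{-1}\xi\|\le E^{1/2}+c\|f-\xi\|$. The integral of $|t-\mu|^{-2}$
over the two rays is bounded below uniformly in $t\in\R$. By the spectral
theorem, the $L^2$-norm of $(\bH-\mu)^{-1}\xi$ over them is therefore at
least $\|\xi\|/c$. This gives the bound for $\xi$.
\epf

\begin{lemma}\label{exist}
Problem {\rm(\ref{P})} is solvable for every $e\in L^2$.
\end{lemma}

\pf Suppose first that $\dim\cH_1<\infty$ and that $M_l(\tau)$ is invertible
at every threshold. Adding the part of $\R$ outside the bands to $\Gamma_l$,
we get a piecewise smooth Jordan curve on the Riemann sphere. The matrix
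function $F=M_-^{-1}J$, extended by zero, is continuous on this curve and is
$O(1/|\mu|)$ at infinity. By (\ref{diss}), the matrices
$$
I+tF=M_-^{-1}\bigl[(1-t)M_-+tM_+\bigr],\qquad 0\le t\le1,
$$
are invertible. An operator $S\sC_+-\sC_-$ with a continuous invertible
matrix coefficient $S$ is Fredholm in $L^2$ (see~\cite{CG}; a M\"obius map
makes the curve bounded). Hence all the operators $I+tF\sC_+$ are Fredholm,
and $T=I+F\sC_+$ has index zero.

Suppose $Tg=M_-^{-1}\rho e$, the right-hand side being extended by zero. Then
$g$ vanishes off $\Gamma_l$, and $(1+|\mu|)g\in L^2$. So $g\in L^1$, and
(\ref{jump}) holds. Thus $g$ gives a solution of (\ref{P}). Taking $e=0$, we
see from Lemma~\ref{apriori} that $T$ is injective. Hence it is surjective,
and (\ref{P}) is solvable.

In the general case choose increasing finite-dimensional subspaces of
$\cD(A_1)$ whose union is a core for $A_1$. Let $P_n$ be the orthogonal
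projections onto them. In $P_n\cH_1$ use the entry $P_nA_1+\varepsilon_n$ and
the restriction of $B$. The real numbers $\varepsilon_n\to0$ are chosen to
make the transfer functions invertible at the thresholds.
Hypothesis~\ref{hyp} and (\ref{Q}) are preserved.

The solutions $(g_n,\xi_n)$ with data $P_ne$ are bounded by
Lemma~\ref{apriori}, so a subsequence converges weakly to some $(g,\xi)$.
For $y$ in the core and large $n$,
$$
\lal(\sC g_n)(z),(M_l(z)^*+\varepsilon_n)y\ral
=\lal\xi_n+\sC(\rho e)(z),y\ral .
$$
Passing to the limit, we find that $(\sC g)(z)\in\cD(A_1)$ and that
(\ref{P}) holds.
\epf

Theorem~\ref{global} is now proved. Since it puts no condition on $A_1$, the
remaining spectrum of $A_0$ can be moved into that entry.

\begin{corollary}
Let the restriction of $K$ to $\Delta=\bigcup\Delta_k$ satisfy the
assumptions of Theorem~{\rm\ref{global}}, and let $K$ be arbitrary outside
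$\Delta$. Then there is an operator $\hat H$ in
$\hat\cH_1=E_0(\R\setminus\Delta)\cH_0\oplus\cH_1$ whose spectrum outside
$\sigma'\cup\overline{\Gamma_l}$ coincides with that of $M_l$. It is a
bounded perturbation of the compression $\hat A_1$ of $\bH$ to $\hat\cH_1$.
\end{corollary}

\pf Apply the theorem to the decomposition
$E_0(\Delta)\cH_0\oplus\hat\cH_1$. The second entry is $\hat A_1$, and the
density is $0\oplus K'$. For $z\notin\sigma'$, $M_l(z)$ is a Schur complement
of the new continued transfer function, so the two are invertible
simultaneously.
\epf

\begin{corollary}
Under the assumptions of Theorem~{\rm\ref{global}}, let $(A_1-\ri)^{-1}$
belong to a Schatten class of finite order, and let $M_l(\tau)$ be injective
at the thresholds. Then the root vectors of $M_l$ are complete in $\cH_1$. If
$\dim\cH_1=n<\infty$, then $M_l$ has exactly $n$ eigenvalues and resonances,
counted with multiplicity.
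\end{corollary}

\pf If $Hx=\tau x$, then (\ref{basic}) gives $M_l(\tau)x=0$. So no threshold is
an eigenvalue of $H$. At all other points $H$ and $M_l$ have the same Jordan
chains by (ii). It remains to apply Keldysh's theorem
\cite[Theorem~V.10.1]{GK}: a bounded perturbation of such an $A_1$ has a
complete system of root vectors.
\epf

\section{Factorization near the spectrum of the entry $A_1$}\label{SLocal}

We now drop Hypothesis~\ref{hyp} and return to the setting of~\cite{MM1}.
Thus $V_l$ is given by (\ref{Ml}), and the variation $\cV$ is finite but may
be arbitrarily large.

Let $r>0$, and let $S\supset\sigma(A_1)$ be a closed subset of $\R$ all of
whose gaps have length at least $4r$. Put $\cO=\{z:\dist\{z,S\}<r\}$. The
boundary of $\cO$ consists of the horizontal part $S\pm\ri r$ and of
semicircles centered at the ends of the components of $S$.

\begin{theorem}\label{local}
Suppose that $\dist\{S,\sigma'\cup\Gamma_l\}>r$. Let {\rm(\ref{Q})} hold on
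the horizontal part of $\partial\cO$, and let $\|V_l\|\le qr$ on the
semicircles. Then {\rm(\ref{basic})} has exactly one solution $H=A_1+X$ with
$X$ bounded and with a resolvent defined and bounded on $\C\setminus\cO$. In
$\cO$ one has $M_l(z)=W(z)(H-z)$, where $W$ is holomorphic and boundedly
invertible.
\end{theorem}

\pf Take $\Lambda=\partial\cO$, positively oriented, $\rho=1$ and $J=V_l$. The
function $\|J\|$ is bounded, and it is in $L^2(\Lambda)$ by Minkowski's
inequality. Cauchy's formula gives $\sC J=V_l$ in $\cO$ and $\sC J=0$ outside
$\overline\cO$.

We treat all the jumps $tJ$, $0\le t\le1$, at once. So $M_-=A_1-\mu$ and
$M_+=A_1-\mu+tV_l$, and by assumption $\|M_\pm^{-1}\|\le1/((1-q)r)$.
Conditions (a) and (b) hold. By the resolvent identity, $\|M_+^{-1}x\|$ and
$\|(M_+^*)^{-1}x\|$ are comparable with $\|(A_1-\mu)^{-1}x\|$. By the
spectral theorem, the $L^2(\Lambda)$-norms of these three functions are
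comparable with $\|x\|$, uniformly in $t$.

Let $(g,\xi)$ solve (\ref{P}). Put $v=M_+^{-1}\xi$, and let $n$ be the outer
unit normal, regarded as a complex number. On the horizontal part,
(\ref{Q}) gives
\begin{equation}\label{flat}
\Real\bigl(n\lal v,\xi\ral\bigr)\le-(1-q)r\|v\|^2 .
\end{equation}
On a semicircle $\mu=b+rn$ put $D=A_1-b$ and $k=2r\Real n$. Squaring the
inequality $\|(D-rn)v-\xi\|\le qr\|v\|$, we get
$$
\|Dv-\xi\|^2-k\lal Dv,v\ral+2r\Real\bigl(n\lal v,\xi\ral\bigr)
\le-(1-q^2)r^2\|v\|^2 .
$$
The point $b+k$ lies in the gap of $S$ adjacent to $b$. Hence
$D(D-k)^{-1}\ge0$, and with $y=(D-k)v-\xi$ we have
$$
\|Dv-\xi\|^2-k\lal Dv,v\ral+k\lal(D-k)^{-1}\xi,\xi\ral
=\lal D(D-k)^{-1}y,y\ral\ge0 .
$$
Let $s$ be the midpoint of this gap, and put
$R(s)=\lal(A_1-s)^{-1}\xi,\xi\ral$. For an infinite gap put $s=\pm\infty$ and
$R(s)=0$. The point $b+k$ lies between $b$ and $s$, and the resolvent of
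$A_1$ increases along the gap. Therefore on the semicircle
\begin{equation}\label{cap}
\Real\bigl(n\lal v,\xi\ral\bigr)\le R(s)\Real n-\tfrac12(1-q)r\|v\|^2 .
\end{equation}

Now $\sC_+g=v+M_+^{-1}\sC_+e$, and by Cauchy's theorem the integral of
$n\lal\sC_+g,\xi\ral|d\mu|$ over the boundary of each component of $\cO$
vanishes. For an unbounded component this is understood as a limit along a
sequence of truncations, which exists because $\sC g$ is square integrable
over the component.

Add these identities, using (\ref{flat}) and (\ref{cap}). The two semicircles
facing a gap contribute $2rR(s)$ and $-2rR(s)$, which cancel. If there are
infinitely many gaps, then $R(s)\to0$ as their midpoints tend to infinity.
We obtain
$$
\tfrac12(1-q)r\|v\|_{L^2}^2\le
\|\sC_+e\|_{L^2}\|(M_+^*)^{-1}\xi\|_{L^2}\le c\|e\|\,\|\xi\| .
$$
Thus $\|\xi\|\le c\|e\|$. Since $\sC_\pm g=M_\pm^{-1}(\xi+\sC_\pm e)$, also
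$\|g\|\le c\|e\|$.

To prove solvability, put $T_t=I+tM_-^{-1}J\sC_+$. If $T_tg=h$, then
$g-h\in L^1\cap L^2$ satisfies (\ref{jump}) with the jump $tJ$ and
$e=-tJ\sC_+h$. Hence $\|g\|\le c\|h\|$ uniformly in $t$. Since $T_0=I$, the
method of continuity shows that $T_1$ is invertible. For $e\in L^1\cap L^2$
the function $g=T_1^{-1}M_-^{-1}e$ lies in $L^1\cap L^2$ and satisfies
(\ref{jump}). By density, (\ref{P}) is well posed. The reflected function
satisfies the same assumptions, so Lemma~\ref{reduction} gives a regular
solution $H$ of (\ref{basicL}) and the factorization.

Outside $\overline\cO$ we have $(H-z)^{-1}=(A_1-z)^{-1}W(z)$. For small
$\varepsilon$ its norm is at most $c\varepsilon^{-1/2}$ at distance at least
$\varepsilon$ from $\cO$. Every point of $\C\setminus\cO$ is within
$\varepsilon$ of such a point. Fixing $\varepsilon$ small enough and using the
Neumann series, we see that the resolvent of $H$ is bounded on
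$\C\setminus\cO$.

Let $Y$ be any bounded perturbation of $A_1$ with this property. Then
$\|(Y-z)^{-1}x\|\le c\|(A_1-z)^{-1}x\|$ on $\C\setminus\cO$. So $(Y-z)^{-1}x$
is in $L^2(\Lambda)$ and tends to zero at infinity there. Cauchy's formula in
$\C\setminus\cO$ and Fubini's theorem give
$$
\int_{\sigma'\cup\Gamma_l}K(d\mu)(Y-\mu)^{-1}x
=-\frac1{2\pi\ri}\int_\Lambda V_l(z)(Y-z)^{-1}x\,dz .
$$
Thus $Y$ solves (\ref{basic}) if and only if it is a regular solution of
(\ref{basicL}). Existence and uniqueness follow.
\epf

To compare this with (\ref{MM}), let $S$ be $\sigma(A_1)$ with all gaps
shorter than $2d_0$ filled in, and let $r=d_0/2$. Unless $\Gamma_l$ comes
closer than $d_0$ to one of the filled gaps, we have $\|V_l\|\le2\cV/d_0$ on
$\partial\cO$. Then (\ref{MM}) gives the assumptions of Theorem~\ref{local}
with $q=4\cV/d_0^2$. Since (\ref{Q}) involves only the imaginary part of
$V_l$, the self-adjointness of $K'$ on the real axis can give more.

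\begin{corollary}
Let the only band be $\R$, and let $\Gamma_l$ be the line $\Img\mu=ld_0$.
Suppose that $K'$ is holomorphic for $|\Img z|<d_0$, and bounded and
continuous in the closed strip. If $\cV<d_0^2/3$, then the conclusions of
Theorem~{\rm\ref{local}} hold with $S=\R$ and $r=d_0/2$.
\end{corollary}

\pf We check (\ref{Q}) with $q=3\cV/d_0^2$. By (\ref{phys}), reflection,
scaling and translation, it suffices to take $l=-1$, $d_0=1$ and the point
$-\ri/2$. Let $\|x\|=1$ and $k(\mu)=\lal K'(\mu)x,x\ral$. Write $\mu=t-\ri$
and $s=\ri\mu=1+\ri t$.

The function $8s/(16-s^2)=8\ri\mu/(16+\mu^2)$ is holomorphic in the strip,
vanishes at infinity, and is purely imaginary for real $\mu$. Shifting the
contour to $\R$ shows that its integral against $k$ is purely imaginary.
Hence
$$
-\Img\lal V_l(-\ri/2)x,x\ral=\Real\int_\R k(t-\ri)h(t)\,dt,\qquad
h=\frac1{s-1/2}-\frac{8s}{16-s^2}.
$$
With $y=t^2$ we have
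$$
|h|^2=\frac{121+394y+81y^2}{(1/4+y)(9+y)(25+y)}\le\frac94,
$$
because $89+2102y-63y^2+36y^3>0$ for $y\ge0$. So the integral is at most
$3\cV/2$, as required.
\epf

We do not claim that the constant $1/3$ is optimal.

\section{Sharpness of the conditions}\label{SSharp}

\begin{theorem}\label{sharp}
{\rm(i)} Fix any $K$ and lenses satisfying Hypothesis~{\rm\ref{hyp}}. Let
$q_*$ be the supremum of $\Img\lal V_l(\mu)x,x\ral/\Img\mu$ over the inner
bank of $\Gamma_l$ and unit vectors $x$, and suppose $q_*>0$. Then $1/q_*$ is
the largest number $t_0$ such that, for all $0\le t<t_0$ and all
self-adjoint $A_1$, the basic equation with the measure $tK$ has a solution
with property {\rm(ii)} of Theorem~{\rm\ref{global}}.

{\rm(ii)} For every $q\ge1$ there is a matrix satisfying
Hypothesis~{\rm\ref{hyp}} and the inequality {\rm(\ref{Qexp})} whose basic
equation has no solution.

{\rm(iii)} For every $q>1$ there is a matrix satisfying
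Hypothesis~{\rm\ref{hyp}} and the inequality {\rm(\ref{twopi})} for which the
factorization of Theorem~{\rm\ref{global}} does not exist.
\end{theorem}

\pf (i) For $t<1/q_*$ apply Theorem~\ref{global}. Conversely, choose $\mu$ and
$x$ for which the quotient has a value $q'>0$ as close to $q_*$ as we please.
Put $t=1/q'$ and $y=\mu x-tV_l(\mu)x$. Then $\lal y,x\ral$ is real, so
$$
A_1=\lal\cdot,x\ral y+\lal\cdot,y\ral x-\lal y,x\ral\lal\cdot,x\ral x
$$
is self-adjoint and $A_1x=y$. The continued transfer function annihilates
$x$ at the point $\mu$ of the contour. This is impossible if both $W(\mu)$ and
$H-\mu$ are invertible.

In the next two examples $\cH_1=\C$ and $A_1=0$. The entry $A_0$ is
multiplication by the variable in $L^2(\R)$, and $B1=\sqrt{K'}$. The contour
is the line $\Img\mu=-1$.

(ii) Take $K'(\mu)=6q/(\pi(\mu^2+9))$. Above the contour
$V_l(z)=2q/(z+3\ri)$, and at $\mu=t-\ri$ the quotient in (\ref{Q}) equals
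$4q/(t^2+4)\le q$. A solution of (\ref{basic}) would be a zero of $M_l$ off
the contour. There is none below the contour, where $M_l=M$. A zero $z=-\ri y$
above it would satisfy $y(3-y)=2q$ and $\Real y<1$. But for $q\ge1$ both roots
have $\Real y\ge1$.

(iii) Take
$$
K'(\mu)=\frac q{2\pi}\cdot\frac3{\mu^2+4}\cdot\frac{1+\cos a\mu}{1+\cosh a}.
$$
Then $2\pi|K'|\le q$ on the contour. For $0<y<1$ the function
$$
-\ri M_l(-\ri y)=y+\int_\R\frac{yK'(\lambda)}{y^2+\lambda^2}\,d\lambda
-2\pi K'(-\ri y)
$$
is real. Its limit at $y=0$ is $-\pi K'(0)<0$. As $a\to\infty$, its values at
$y=1/2$ and $y=1$ tend to $1/2$ and $1-q<0$. So for large $a$ the function
$M_l$ has at least two zeros, whereas $W(z)(H-z)$ has at most one.
\epf

Finally, we explain the exponent in (\ref{holder}). Drop (\ref{holder}) from
Hypothesis~\ref{hyp}, but keep (\ref{Q}). Take $l=(-1,\dots,-1)$ and the
domain $N$ from the proof of Lemma~\ref{apriori}, with the angle
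$\omega<2\pi$ at $\tau$. For unit vectors $x$ the harmonic functions
$q\Img z-\Img\lal V_l(z)x,x\ral$ are uniformly bounded in $N$, since $K'$ is
bounded. By (\ref{Q}) and (\ref{phys}) they are non-positive on $\partial N$
near $\tau$. Comparison with harmonic measure bounds them above by
$c|z-\tau|^{\pi/\omega}$. On the band they equal
$\pi\lal K'(\lambda)x,x\ral$. Hence
$$
\|K'(\lambda)\|\le c|\lambda-\tau|^{\pi/\omega},\qquad\pi/\omega>1/2 .
$$
For densities with power behavior at the thresholds, (\ref{holder}) is
therefore no additional restriction. Square-root thresholds are excluded by
(\ref{Q}) itself on the contours considered here. For them only
Theorem~\ref{local} is available, and it requires $\sigma(A_1)$ to stay away
from the threshold.

\bigskip
\noindent{\small AMS Classification Numbers: Primary 47A56, 47A68;
Secondary 30E25, 47N50.}

\end{document}
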